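\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{{\rm d}}

\title{Bottom crossing probability via\\ a weighted occupation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shiozawa's estimates of the bottom crossing
probability for symmetric jump processes. The upper and lower bounds, in both
the transient and the recurrent case, follow from one application of the strong
Markov property to a weighted occupation time. The proof needs no off-diagonal
heat kernel estimate, so it covers diffusion processes as well.
\end{abstract}

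\section{Introduction}

A \emph{lower rate function} of a Markov process is a deterministic curve above
which the distance from the starting point eventually stays. This note is about
the \emph{bottom crossing probability}, the probability that the curve is still
crossed after a large time.

The model case is the symmetric $\alpha$-stable process on ${\mathbb R}^d$, with
$0<\alpha\leq 2$ and $\alpha\leq d$. Let $g$ be a positive function decreasing
to zero, and put $h_g=g^{d-\alpha}$ for $d>\alpha$ and $h_g=1/|\log g|$ for
$d=\alpha$. Then $t^{1/\alpha}g(t)$ is a lower rate function exactly when
$\int^{\infty}h_g(s)\,\dd s/s$ converges. This test is due to Dvoretzky and
Erd\H{o}s \cite{DE51} and Spitzer \cite{Sp58} for $\alpha=2$, and to Takeuchi
\cite{T64} and Takeuchi and Watanabe \cite{TW64} for $\alpha<2$. For
sufficiently regular $g$, Wichura found that the bottom crossing probability is
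asymptotic to a constant multiple of the tail of this integral (see \cite{W73},
and \cite[Section 1]{Sh16} for an account of his later work on stable processes).

Shiozawa and Wang \cite{SW15} extended the test to processes on metric measure
spaces with stable-like heat kernel estimates. Shiozawa
\cite[Theorems 2.4 and 2.6]{Sh16} then showed that the bottom crossing
probability of such a process is comparable to the tail of the corresponding
integral. Our aim is a simpler proof of these two theorems, which are restated
below as Theorems \ref{thm:tr} and \ref{thm:rec}.

The proof in \cite{Sh16}, the only one known to us, follows Wichura. It cuts
time into geometric blocks and freezes the radius on each block. The upper bound
is a sum over the blocks. The lower bound needs blocks separated by gaps, the
Bonferroni inequality, and an estimate for crossings in two different blocks.
The recurrent case requires a second pass through these steps, and sixteen
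lemmas and propositions are used in all.

We do not discretize time. Let $B_s$ be the closed ball about the starting point
$x$ whose radius is the value of the curve at time $s$, and let $\tau$ be the
first time after $t$ at which the process is in this moving ball. For any weight
$w\geq 0$, the strong Markov property gives
$$
E_x\left[\int_t^{\infty}w(s){\bf 1}_{B_s}(X_s)\,\dd s\right]
=E_x\left[U(\tau,X_{\tau});\,\tau<\infty\right],
$$
where $U(u,y)$ is the mean weighted occupation time that remains when the
process is at $y$ at time $u$. We choose $w$ so that $U$ lies between two
positive constants throughout the moving ball. The right side is then comparable
to the bottom crossing probability, and the left side to the required integral.

Estimating hitting probabilities by occupation times is classical. The closest
precedent is Khoshnevisan's estimate \cite{K97} for a fixed ball and a bounded
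time interval, which is applied block by block in \cite{SW15,Sh16}. Benjamini,
Pemantle and Peres \cite{BPP95} use the entrance time decomposition and weighted
occupation times for Markov chains, including space-time chains. Dividing a mean
sojourn time by the mean duration of one visit is also the idea of Aldous's
clumping heuristic \cite{A89}. What we add is the choice of weight and the
two-sided bound on $U$ (Proposition \ref{prop:U}), which allow the whole moving
ball to be treated at once. No result of these papers is used in the proof.

Section \ref{sec:result} states the assumptions and the theorems, and Section
\ref{sec:exam} gives examples. Section \ref{sec:hit} contains the identity above
and an estimate of the probability of being in a ball. Both theorems are proved
in Section \ref{sec:proof}.

The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends only on the
constants in the assumptions on the space and the heat kernel. In particular,
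$C$ depends neither on $x$ nor on $g$. The notation $A\asymp B$ means
$A\lesssim B\lesssim A$. In contrast, the threshold implicit in ``for large $t$''
may depend on $x$ and $g$.

\section{Results}\label{sec:result}

The setting is that of \cite{Sh16}. We are given a locally compact separable
metric space $(M,d)$, a positive Radon measure $m$ with full support, and the
Hunt process ${\bf M}=(\{X_t\}_{t\geq0},\{P_x\}_{x\in M})$ of a regular Dirichlet
form on $L^2(M;m)$ (see \cite{FOT11}). The form is of pure jump type in
\cite{Sh16}, but we do not need this. The process is strong Markov and has right
continuous paths in $M\cup\{\Delta\}$. The cemetery $\Delta$ is a trap, and we
set $d(\Delta,\cdot)=\infty$.

A properly exceptional set $N$ is $m$-null and is almost surely never visited
from a starting point in $M\setminus N$. It has zero capacity, so a statement
valid on $M\setminus N$ holds quasi everywhere (q.e.). We write $V(x,r)$ for the
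measure of the open ball $B(x,r)$.

\begin{assum}\label{as:vol}
The function $V$ is finite, and there are positive constants $c_1,c_2$ and
$d_1\leq d_2$ with
\begin{equation}\label{eq:vol}
c_1\left(\frac Rr\right)^{d_1}\leq\frac{V(x,R)}{V(x,r)}
\leq c_2\left(\frac Rr\right)^{d_2}\qquad(x\in M,\ 0<r<R).
\end{equation}
\end{assum}

\begin{assum}\label{as:hk}
Outside a properly exceptional Borel set $N$, the process has a heat kernel:
$P_x(X_t\in\dd y)=p(t,x,y)\,m(\dd y)$ and $p(t,x,y)=p(t,y,x)$ for $t>0$ and
$x,y\in M\setminus N$.
\end{assum}

\begin{assum}\label{as:est}
There are an increasing bijection $\phi$ of $[0,\infty)$ and positive constants
$c_3,c_4$ and $d_3\leq d_4$ with
\begin{equation}\label{eq:phi}
c_3\left(\frac Rr\right)^{d_3}\leq\frac{\phi(R)}{\phi(r)}
\leq c_4\left(\frac Rr\right)^{d_4}\qquad(0<r<R),
\end{equation}
such that, for $t>0$ and $x,y\in M\setminus N$,
\begin{equation}\label{eq:hk}
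p(t,x,y)\asymp\min\left\{\frac1{V(x,\phi^{-1}(t))},\,
\frac t{V(x,d(x,y))\phi(d(x,y))}\right\}.
\end{equation}
\end{assum}

By \eqref{eq:vol} and \eqref{eq:phi}, we have
$V(z,2\rho)\phi(2\rho)\lesssim vV(z,\rho)$ for $\rho=\phi^{-1}(v)$. Hence
\eqref{eq:hk} implies that, for $v>0$ and $y,z\in M\setminus N$,
\begin{equation}\label{eq:near}
\begin{split}
p(v,z,y)&\lesssim 1/V(z,\phi^{-1}(v)),\\
p(v,z,y)&\gtrsim 1/V(z,\phi^{-1}(v))\quad\text{if }d(z,y)\leq2\phi^{-1}(v).
\end{split}
\end{equation}

From now on $g$ is a positive nonincreasing function on $(0,\infty)$, not
necessarily continuous, which tends to zero at infinity. We put
$\varphi(t)=\phi^{-1}(t)g(t)$. The bottom crossing probability is
$$
q_{\varphi}(t,x)=P_x\left(d(X_s,x)\leq\varphi(s)\text{ for some }s>t\right).
$$

\subsection{Transient case}

In this case $d_1>d_4$, and the regularity of $g$ is measured by
$$
R_{c,t}=\inf\left\{\frac{g(s)}{g(u)} \;\middle|\; t\leq u\leq s\leq cu\right\}
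\qquad(c>1,\ t>0).
$$

\begin{thm}[{\cite[Theorem 2.4]{Sh16}}]\label{thm:tr}
Let Assumptions {\rm\ref{as:vol}--\ref{as:est}} hold with $d_1>d_4$, and let
$\lim_{c\downarrow1}\lim_{t\to\infty}R_{c,t}=1$. For every $x\in M\setminus N$ at
which the integral below converges,
$$
q_{\varphi}(t,x)\asymp\int_t^{\infty}\frac{V(x,\varphi(s))}{\phi(\varphi(s))}
\frac{\dd s}{V(x,\phi^{-1}(s))}\qquad\text{for large }t.
$$
\end{thm}

\subsection{Recurrent case}

In this case the condition $d_1>d_4$ is replaced by
\begin{equation}\label{eq:crit}
V(x,r)\asymp\phi(r)\qquad(x\in M,\ r>0),
\end{equation}
and $R_{c,t}$ stands for
$$
R_{c,t}=\sup\left\{\frac{|\log g(s)|}{|\log g(u)|} \;\middle|\;
t\leq u\leq s\leq cu\right\}.
$$

\begin{thm}[{\cite[Theorem 2.6]{Sh16}}]\label{thm:rec}
Let Assumptions {\rm\ref{as:vol}--\ref{as:est}} and \eqref{eq:crit} hold, and let
$\lim_{c\downarrow1}\lim_{t\to\infty}R_{c,t}=1$. If the integral below
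converges, then for every $x\in M\setminus N$,
$$
q_{\varphi}(t,x)\asymp\int_t^{\infty}\frac{\dd s}{s|\log g(s)|}
\qquad\text{for large }t.
$$
\end{thm}

\begin{rem}\label{rem:near}
The proof uses \eqref{eq:hk} only through \eqref{eq:near}, so both theorems hold
under this weaker hypothesis. The comparison constants are independent of $x$
and $g$, as are those computed in the proofs in \cite{Sh16}. We do not track
their values.
\end{rem}

\section{Examples}\label{sec:exam}

\begin{exam}
Let $V(x,r)\asymp r^{\alpha}$ and $\phi(r)=r^{\beta}$. This includes the
stable-like processes of index $\beta\in(0,2)$ on ${\mathbb R}^d$, with
$\alpha=d$ (see \cite{CK08}). Fix $\varepsilon>0$. If $\alpha>\beta$ and
$g(t)=(\log t)^{-(1+\varepsilon)/(\alpha-\beta)}$ for large $t$, then
$q_{\varphi}(t,x)\asymp\varepsilon^{-1}(\log t)^{-\varepsilon}$. If
$\alpha=\beta$ and $g(t)=\exp(-t^{\varepsilon})$, then
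$q_{\varphi}(t,x)\asymp\varepsilon^{-1}t^{-\varepsilon}$. These rates and others
appear in \cite[Section 3]{Sh16}.
\end{exam}

\begin{exam}
Let Assumptions \ref{as:vol} and \ref{as:hk} hold for a diffusion process whose
heat kernel has upper and lower bounds of the form
$$
\frac C{V(x,t^{1/\beta})}
\exp\left\{-C'\left(\frac{d(x,y)^{\beta}}t\right)^{1/(\beta-1)}\right\},
$$
where $\beta\geq2$ and the constants may differ in the two bounds. Then
\eqref{eq:hk} fails, but \eqref{eq:near} holds with $\phi(r)=r^{\beta}$. By Remark
\ref{rem:near}, Theorem \ref{thm:tr} applies if $d_1>\beta$, and Theorem
\ref{thm:rec} applies if $V(x,r)\asymp r^{\beta}$.
\end{exam}

\section{Hitting time distributions}\label{sec:hit}

Fix $x\in M\setminus N$ and put
$$
B_s=\{z\in M\mid d(x,z)\leq\varphi(s)\},\qquad
\psi(s)=\phi(\varphi(s)),\qquad W(v)=V(x,\phi^{-1}(v)).
$$
Thus $\psi(s)$ is the time scale of the ball $B_s$. The function $W$ is
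nondecreasing, and $m(B_s)\asymp V(x,\varphi(s))=W(\psi(s))$ by \eqref{eq:vol}.
Inverting \eqref{eq:phi} gives
$(v'/v)^{1/d_4}\lesssim\phi^{-1}(v')/\phi^{-1}(v)\lesssim(v'/v)^{1/d_3}$ for
$v\leq v'$, so
\begin{equation}\label{eq:W}
(v'/v)^{d_1/d_4}\lesssim W(v')/W(v)\lesssim(v'/v)^{d_2/d_3}\qquad(0<v\leq v').
\end{equation}
Taking $R=\phi^{-1}(s)$ and $r=\varphi(s)$ in \eqref{eq:phi} gives
\begin{equation}\label{eq:psi}
s\,g(s)^{d_4}\lesssim\psi(s)\lesssim s\,g(s)^{d_3}\qquad\text{if }g(s)<1.
\end{equation}

\begin{lem}\label{lem:ball}
For $s,v>0$ and $y\in M\setminus N$,
$$
\frac{P_y(X_v\in B_s)}{W(\psi(s))}\lesssim\frac1{W(v\vee\psi(s))}.
$$
If $v\geq\psi(s)\vee\phi(d(x,y))$, then the left side is $\asymp1/W(v)$.
\end{lem}

\begin{proof}
For $v<\psi(s)$ the bound is trivial, since a probability is at most one. Let
$v\geq\psi(s)$, $\rho=\phi^{-1}(v)$ and $z\in B_s\setminus N$. Then
$d(x,z)\leq\rho$, so $B(z,\rho)\subset B(x,2\rho)$ and
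$B(x,\rho)\subset B(z,2\rho)$. Hence $V(z,\rho)\asymp W(v)$ by \eqref{eq:vol}.
By symmetry and \eqref{eq:near}, $p(v,y,z)\lesssim1/W(v)$. If also
$d(x,y)\leq\rho$, then $d(z,y)\leq2\rho$, and so $p(v,y,z)\asymp1/W(v)$. Now
integrate over $z\in B_s\setminus N$.
\end{proof}

For $t>0$, let $\tau=\inf\{s>t\mid X_s\in B_s\}$, with $\inf\emptyset=\infty$.
Then $q_{\varphi}(t,x)=P_x(\tau<\infty)$. For a nonnegative Borel function $w$ on
$(0,\infty)$, define
\begin{equation}\label{eq:U}
U(u,y)=\int_0^{\infty}w(u+v)P_y(X_v\in B_{u+v})\,\dd v.
\end{equation}

\begin{lem}\label{lem:id}
We have $X_{\tau}\in B_{\tau}\setminus N$, $P_x$-a.s.\ on $\{\tau<\infty\}$, and
\begin{equation}\label{eq:id}
\int_t^{\infty}w(s)P_x(X_s\in B_s)\,\dd s
=E_x\left[U(\tau,X_{\tau});\,\tau<\infty\right].
\end{equation}
\end{lem}

\begin{proof}
As the d\'ebut of a progressively measurable set, $\tau$ is a stopping time of
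the usual augmented filtration (\cite[IV.50]{DM78}). On $\{\tau<\infty\}$, choose
$s_n\geq\tau$ with $s_n\to\tau$ and $X_{s_n}\in B_{s_n}$. Then
$X_{\tau}\neq\Delta$, because $\Delta$ is a trap. Since $g$ is nonincreasing,
$d(x,X_{s_n})\leq\phi^{-1}(s_n)g(\tau)$, and right continuity gives
$X_{\tau}\in B_{\tau}$. Almost surely $X_{\tau}\notin N$, because $N$ is properly
exceptional. Finally, $X_s\notin B_s$ for $t<s<\tau$, so
$$
\int_t^{\infty}w(s){\bf 1}_{B_s}(X_s)\,\dd s
={\bf 1}_{\{\tau<\infty\}}\int_0^{\infty}w(\tau+v)
{\bf 1}_{B_{\tau+v}}(X_{\tau+v})\,\dd v.
$$
Taking expectations and using the strong Markov property at $\tau$ gives
\eqref{eq:id}.
\end{proof}

\section{Proof of Theorems \ref{thm:tr} and \ref{thm:rec}}\label{sec:proof}

Assume the hypotheses of one of the two theorems. We consider only times $s$ so
large that $g(s)<1$, and hence $\psi(s)<s$. For such $s$, set
$$
\kappa(s)=\begin{cases}
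W(\psi(s))/\psi(s)&\text{(transient case)},\\
1/|\log g(s)|&\text{(recurrent case)},
\end{cases}
\qquad w(s)=\frac{\kappa(s)}{W(\psi(s))},
$$
and let
$$
I(t)=\int_t^{\infty}\frac{\kappa(s)}{W(s)}\,\dd s.
$$
In the transient case, $I(t)$ is the integral in Theorem \ref{thm:tr}. In the
recurrent case, $W(s)\asymp s$ by \eqref{eq:crit}, so $I(t)$ is comparable to the
integral in Theorem \ref{thm:rec}. In both cases $I(t)\to0$ as $t\to\infty$, and
we must show that $q_{\varphi}(t,x)\asymp I(t)$ for large $t$.

\begin{prop}\label{prop:U}
With this weight $w$, there is $T>0$ such that $U(u,y)\asymp1$ for all $u\geq T$
and $y\in B_u\setminus N$.
\end{prop}

\begin{proof}[Proof of Theorems {\rm\ref{thm:tr}} and {\rm\ref{thm:rec}}]
Let $t\geq T$. By Lemma \ref{lem:ball} with $y=x$ and $v=s$, the left side of
\eqref{eq:id} is $\asymp I(t)$. Since $\tau\geq T$ and
$X_{\tau}\in B_{\tau}\setminus N$, Proposition \ref{prop:U} shows that the right
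side is $\asymp P_x(\tau<\infty)=q_{\varphi}(t,x)$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:U}}]
Fix $\delta\in(0,1)$ with $1/2<\lim_{t\to\infty}R_{1+\delta,t}<2$, and put
$$
J=[u,(1+\delta)u],\qquad a=\inf_{s\in J}\psi(s),\qquad b=\sup_{s\in J}\psi(s).
$$
Let $u$ be large and $s\in J$. In the transient case we have
$g(u)/2\leq g(s)\leq g(u)$, so $\varphi(s)\asymp\varphi(u)$ and
$\psi(s)\asymp\psi(u)$. In the recurrent case we have
$|\log g(u)|\leq|\log g(s)|\leq2|\log g(u)|$. Thus in both cases
$\kappa(s)\asymp\kappa(u)$ and $g(u)^2\leq g(s)\leq g(u)$. By \eqref{eq:psi},
\begin{equation}\label{eq:ab}
u\,g(u)^{2d_4}\lesssim a\leq b\lesssim u\,g(u)^{d_3}.
\end{equation}
In particular, $a>0$, and $2b\leq\delta u$ for large $u$.

We now apply Lemma \ref{lem:ball} with $s=u+v$ to the integrand of \eqref{eq:U}.
\begin{itemize}
\item For $v>\delta u$ we have $u+v\leq2v/\delta$. By \eqref{eq:W}, this range
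contributes at most a constant times
$$
\int_{\delta u}^{\infty}\frac{\kappa(u+v)}{W(v)}\,\dd v
\lesssim\delta^{-d_2/d_3}I(u),
$$
and $\delta^{-d_2/d_3}I(u)\leq1$ for large $u$.
\item For $0<v\leq\delta u$ we have $u+v\in J$, so the integrand is
$\lesssim\kappa(u)/W(v\vee a)$.
\item For $b\leq v\leq\delta u$ we also have $\psi(u+v)\leq v$ and
$\phi(d(x,y))\leq\psi(u)\leq v$, so the integrand is $\asymp\kappa(u)/W(v)$.
\end{itemize}
Together these give
\begin{equation}\label{eq:two}
\kappa(u)\int_b^{\delta u}\frac{\dd v}{W(v)}\lesssim U(u,y)
\lesssim1+\kappa(u)\left(\frac a{W(a)}+\int_a^{\delta u}\frac{\dd v}{W(v)}\right).
\end{equation}
It remains to evaluate the two ends of \eqref{eq:two}.

\emph{Transient case.} Since $a\asymp b\asymp\psi(u)$, we have
$\kappa(u)\asymp W(a)/a\asymp W(b)/b$. By \eqref{eq:W} and $d_1>d_4$,
$$
\int_b^{2b}\frac{\dd v}{W(v)}\gtrsim\frac b{W(b)},\qquad
\int_a^{\infty}\frac{\dd v}{W(v)}
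\lesssim\frac1{W(a)}\int_a^{\infty}\left(\frac av\right)^{d_1/d_4}\dd v
\lesssim\frac a{W(a)}.
$$
As $2b\leq\delta u$, \eqref{eq:two} yields $U(u,y)\asymp1$.

\emph{Recurrent case.} Since $W(v)\asymp v$, \eqref{eq:two} reads
$$
\frac{\log(\delta u/b)}{|\log g(u)|}\lesssim U(u,y)
\lesssim1+\frac{1+\log(\delta u/a)}{|\log g(u)|}.
$$
Because $|\log g(u)|\to\infty$, \eqref{eq:ab} shows that, for large $u$,
$$
\frac{d_3}2|\log g(u)|\leq\log\frac{\delta u}b\leq\log\frac{\delta u}a
\leq3d_4|\log g(u)|.
$$
Hence $U(u,y)\asymp1$ in this case too.
\end{proof}

\end{document}
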